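\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\rank}{rank}
\newcommand{\tPar}{\widetilde{\mathrm{Par}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\title[$k$-Schur positivity via Chern classes]{A short geometric proof that $K$-$k$-Schur functions are $k$-Schur positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam, Schilling and Shimozono conjectured, and Bai and Guo recently proved, that $K$-$k$-Schur functions expand into $k$-Schur functions with nonnegative integer coefficients. We give a short proof of this theorem and of the stronger positivity theorem of Bai and Guo. The raising operator formula for a $K$-$k$-Schur function computes the push-forward, to the affine Grassmannian, of the total Chern class of a globally generated vector bundle. It is therefore the class of an effective cycle, and no straightening rule is needed.
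\end{abstract}

\maketitle

\section{Introduction}

Fix a positive integer $k$, and call a partition $k$-bounded if none of its parts exceeds $k$. Such partitions index the $k$-Schur functions $s^{(k)}_\lambda$, which originate in work of Lapointe, Lascoux and Morse \cite{LLM} on Macdonald polynomials. We use the ungraded version \cite{LM}. By a theorem of Lam \cite{Lam}, these functions represent the Schubert basis in the homology of the affine Grassmannian of $\mathrm{SL}_{k+1}$. Blasiak, Morse, Pun and Summers \cite{BMPS} expressed them by raising operators, as Catalan functions, confirming a conjecture of Chen and Haiman.

In $K$-homology the Schubert basis is represented by the $K$-$k$-Schur functions $g^{(k)}_\lambda$ of Lam, Schilling and Shimozono \cite{LSS}. They are inhomogeneous, with top component $s^{(k)}_\lambda$. Blasiak, Morse and Seelinger \cite{BMS} expressed them by raising and lowering operators, as Katalan functions.

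We give a simpler proof of the following theorem, conjectured in \cite[Conjecture 7.20(i)]{LSS} and first proved by Bai and Guo.

\begin{theorem}[{\cite[Theorem 1.1]{BG}}]\label{thm:LSS}
If $\lambda$ is a $k$-bounded partition, then $g^{(k)}_\lambda$ is a linear combination of the $k$-Schur functions $s^{(k)}_\nu$ with nonnegative integer coefficients.
\end{theorem}

\begin{remark}
The proof in \cite{BG} is the only earlier one known to us. It begins with a short reduction to a stronger statement, Theorem \ref{thm:main} below, and we keep this reduction. The difficulty lies in the stronger statement. Bai and Guo prove it with a symmetry lemma, an extension of the straightening rule of \cite{BMPS}, an expansion along bounce paths, a procedure for finding an index at which these rules apply, and an induction on three parameters. We replace all of this by two lemmas. We assume the same two operator formulas as \cite{BG}, together with three standard facts of intersection theory, listed at the start of Section \ref{sec:proof}. Unlike \cite{BG}, we do not obtain a recursion for the coefficients.
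\end{remark}

The idea is to read the operators as Chern classes on a tower of projective bundles $Z_\lambda$ that maps to the affine Grassmannian. The raising operators come from pushing forward down the tower. The lowering operators are the first Chern classes of the dual tautological line bundles, and in the formula for $g^{(k)}_\lambda$ they combine into the total Chern class of a quotient of a trivial bundle. Such a class is effective, and effective cycles are nonnegative combinations of Schubert classes.

\begin{remark}
Several ingredients have precedents. Deriving raising operator formulas from towers of projective bundles is the method of Kempf and Laksov \cite{KL}; see also \cite{AF}. Towers like ours, attached to root ideals, were introduced by Kato \cite{Kato1}, who realized Catalan functions as characters of spaces of sections and used the map to the affine Grassmannian in \cite{Kato2}. Kodama \cite{Kodama} works with these towers as varieties of chains of lattices and studies their Gysin maps. Lam \cite{Lam2} used effective cycles to prove positivity results for $k$-Schur functions, including branching. To our knowledge, the new point here is to recognize the Katalan formula as the Chern class of a globally generated bundle.
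\end{remark}

Section \ref{sec:cat} recalls the two operator formulas. Section \ref{sec:red} states Theorem \ref{thm:main} and derives Theorem \ref{thm:LSS} from it. Section \ref{sec:proof} proves Theorem \ref{thm:main}, and Section \ref{sec:end} records an extension given by the same argument.

\section{Catalan and Katalan functions}\label{sec:cat}

Let $\Lambda=\Z[h_1,h_2,\dots]$ be the ring of symmetric functions, with $h_0=1$ and $h_d=0$ for $d<0$. Fix $\ell\ge1$, and put $h_\eta=h_{\eta_1}\cdots h_{\eta_\ell}$ for $\eta\in\Z^\ell$. Under the Hall inner product the complete and monomial bases are dual, so
\begin{equation}\label{eq:hall}
\langle h_\eta,\varphi\rangle=[y^\eta]\,\varphi(y_1,\dots,y_\ell)
\qquad(\eta\in\Z^\ell,\ \varphi\in\Lambda).
\end{equation}
The lowering operator $L_j$ sends a subscript $\eta$ to $\eta-\epsilon_j$, and the raising operator $R_{ij}$ sends it to $\eta+\epsilon_i-\epsilon_j$, where $\epsilon_1,\dots,\epsilon_\ell$ is the standard basis of $\Z^\ell$. As usual, a product of operators is expanded into monomials before it acts on a subscript.

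\subsection{Catalan functions and $k$-Schur functions}

Let $\Delta^+=\{(i,j):1\le i<j\le\ell\}$. A root ideal is a subset of $\Delta^+$ that is closed under decreasing $i$ and increasing $j$. A root ideal $\Psi$ and a vector $\eta\in\Z^\ell$ give the Catalan function
\[
H(\Psi;\eta)=\prod_{(i,j)\in\Delta^+\setminus\Psi}(1-R_{ij})\,h_\eta .
\]
Let $\Par^k_\ell$ be the set of $k$-bounded partitions with at most $\ell$ parts, padded with zeros. It has $\binom{\ell+k}{k}$ elements and is contained in
\[
\tPar{}^k_\ell=\{\gamma\in\Z^\ell:\gamma_i\le k\text{ for all }i,\ \ \gamma_{i+1}\le\gamma_i+1\text{ for }i<\ell\}.
\]
For $\gamma\in\tPar{}^k_\ell$ put
\[
\rho_i=k+1-\gamma_i+i,\qquad \Delta^k(\gamma)=\{(i,j)\in\Delta^+:j\ge\rho_i\}.
\]
The inequalities defining $\tPar{}^k_\ell$ say exactly that $\rho_i>i$ and $\rho_1\le\dots\le\rho_\ell$.

The first formula we assume is \cite[Theorem 2.4 and Corollary 4.8]{BMPS}, in the ungraded case:
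\begin{equation}\label{eq:BMPS}
s^{(k)}_\nu=H(\Delta^k(\nu);\nu)\qquad(\nu\in\Par^k_\ell).
\end{equation}
In particular, $s^{(k)}_\nu$ is $h_\nu$ plus an integer combination of $h_\mu$ with $\mu$ strictly dominating $\nu$.

\subsection{Katalan functions and $K$-$k$-Schur functions}

For $\eta\in\Z^\ell$ let $k_\eta=\prod_j(1-L_j)^{-(j-1)}h_\eta$, which is a finite sum. Two root ideals $\Psi,\Phi$ give the Katalan function
\[
K(\Psi;\Phi;\eta)=\prod_{(i,j)\in\Phi}(1-L_j)\prod_{(i,j)\in\Delta^+\setminus\Psi}(1-R_{ij})\,k_\eta .
\]
The second formula we assume is \cite[Proposition 2.2 and Theorem 2.6]{BMS}:
\begin{equation}\label{eq:BMS}
g^{(k)}_\lambda=K(\Delta^k(\lambda);\Delta^{k+1}(\lambda);\lambda)\qquad(\lambda\in\Par^k_\ell).
\end{equation}

\section{Proof of Theorem \ref{thm:LSS}}\label{sec:red}

For $\gamma\in\tPar{}^k_\ell$ and $f\in\Z[y_1,\dots,y_\ell]$, define
\[
H_\gamma(f)=f(L_1,\dots,L_\ell)\prod_{(i,j)\in\Delta^+\setminus\Delta^k(\gamma)}(1-R_{ij})\,h_\gamma .
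\]
For $a\in\Z_{\ge0}^\ell$, define polynomials $q_r$ and a generating function $F_{\gamma,a}$ by
\[
\sum_{r\ge0}q_r(y)\,u^r=\prod_{j=1}^\ell(1-uy_j)^{-a_j},
\qquad
F_{\gamma,a}(u)=\sum_{r\ge0}H_\gamma(q_r)\,u^r .
\]
Since $H_\gamma(q_r)$ is homogeneous of degree $\gamma_1+\dots+\gamma_\ell-r$, the last sum is finite. Write
\[
\mathcal P=\sum_{\nu\in\Par^k_\ell}\Z_{\ge0}\,s^{(k)}_\nu .
\]
The stronger statement of Bai and Guo is the following.

\begin{theorem}[{\cite[Theorem 3.2]{BG}}]\label{thm:main}
If $\gamma\in\tPar{}^k_\ell$ and $0\le a_1\le\dots\le a_\ell$ are integers, then every coefficient of $F_{\gamma,a}(u)$ lies in $\mathcal P$.
\end{theorem}

Theorem \ref{thm:LSS} follows from it as in \cite[Section 3]{BG}.

\begin{proof}[Proof of Theorem \ref{thm:LSS}]
Choose $\ell$ with $\lambda\in\Par^k_\ell$, and let $\rho_i=k+1-\lambda_i+i$. The number of roots $(i,j)\in\Delta^{k+1}(\lambda)$ with a given $j$ is $m_j=\#\{i:\rho_i<j\}$. Substituting the definition of $k_\eta$ into \eqref{eq:BMS} gives
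\[
g^{(k)}_\lambda=F_{\lambda,a}(1),\qquad a_j=j-1-m_j .
\]
We have $m_1=0$. As $\lambda$ is a partition, the $\rho_i$ are distinct, so $m_{j+1}-m_j\le1$. Hence $0=a_1\le\dots\le a_\ell$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We work over $\C$, with integral homology and cohomology. We write $c(E)$ for the total Chern class of a vector bundle $E$, and we count the zero cycle as effective. We use three standard facts.

\begin{itemize}
\item[(A)] Let $E$ be a vector bundle of rank $e+1$ on a smooth projective variety, let $p$ be the projection from the bundle $\PP(E)$ of lines in $E$, and let $\xi=c_1(\mathcal O(1))$. For $m\ge0$, the class $p_*(\xi^m)$ is the component of degree $m-e$ of $c(E)^{-1}$ \cite[Sections 3.1 and 3.2]{Fulton}. This also holds in rank zero, where both sides vanish.

\item[(B)] If $Q$ is a globally generated vector bundle on a smooth projective variety $Z$, then each $c_r(Q)\cap[Z]$ is the class of an effective cycle, namely a degeneracy locus of general sections \cite[Lemma 5.2 and Theorem 5.3]{EH}.

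\item[(C)] If a connected solvable group $B$ acts linearly on a projective variety, then every effective cycle is homologous to an effective cycle with $B$-stable components \cite{Hir}. Indeed, by Borel's fixed point theorem there is a fixed point in the closure of the orbit of the cycle in the Chow variety. Being connected, $B$ preserves each component of this fixed cycle.
\end{itemize}

\subsection{Properties of cycles on a variety of lattices}

Put $n=k+1$. Let $V$ be the space of formal sums $\sum_{m\in\Z}v_me_m$, with $v_m\in\C$ and $v_m=0$ for $m\gg0$. Let $V_m\subset V$ consist of the sums supported on indices at most $m$. Setting $te_m=e_{m-n}$ makes $V$ an $n$-dimensional vector space over $\C(\!(t)\!)$, with $t^{-1}V_m=V_{m+n}$. Define
\[
X=\{U: V_0\subset U\subset V,\ \ \dim U/V_0=\ell,\ \ tU\subseteq U\}.
\]
For $U\in X$ the map $t$ is nilpotent on $U/V_0$, so $U\subseteq t^{-\ell}V_0=V_{n\ell}$. Thus $X$, a piece of the affine Grassmannian, is a closed subvariety of the ordinary Grassmannian of $\ell$-planes in $V_{n\ell}/V_0$.

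For $\varphi\in\Lambda$, let $\varphi_X\in H^*(X)$ be the value of $\varphi$ at the Chern roots of the dual of the tautological bundle $U/V_0$. The Hall inner product is perfect in each degree, so there is a unique linear map $S\colon H_*(X)\to\Lambda$ with
\[
\langle S(\alpha),\varphi\rangle=\int_\alpha\varphi_X\qquad\text{for all }\varphi\in\Lambda .
\]

Now let $\gamma\in\tPar{}^k_\ell$ with $\gamma_\ell\ge0$. Set $U_j=V_{\ell+1-j}$ for $j>\ell$, and let $Z_\gamma$ be the variety of chains $U_1\supset\dots\supset U_\ell\supset U_{\ell+1}=V_0$ such that
\begin{equation}\label{eq:Z}
\dim U_i/U_{i+1}=1\quad\text{and}\quad tU_i\subseteq U_{\rho_i}\qquad(1\le i\le\ell).
\end{equation}
Let $\pi\colon Z_\gamma\to X$ send a chain to $U_1$, and let $\xi_i=-c_1(U_i/U_{i+1})$ for $1\le i\le\ell$.

\begin{lemma}\label{lem:push}
The variety $Z_\gamma$ is either empty or a tower of projective bundles over a point, and it is nonempty if $\gamma$ is a partition. In all cases, for every $f\in\Z[y_1,\dots,y_\ell]$,
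\[
H_\gamma(f)=S\bigl(\pi_*(f(\xi)\cap[Z_\gamma])\bigr).
\]
\end{lemma}

\begin{proof}
Let $Z^{(i)}$ be the variety of truncated chains $(U_i,\dots,U_\ell)$ satisfying \eqref{eq:Z}, so that $Z^{(\ell+1)}$ is a point and $Z^{(1)}=Z_\gamma$. On $Z^{(i+1)}$ we have
\[
U_{\rho_i}\subseteq U_{i+1}\subseteq t^{-1}U_{\rho_i}.
\]
The first inclusion holds because $\rho_i>i$. The second follows from $tU_{i+1}\subseteq U_{\rho_{i+1}}\subseteq U_{\rho_i}$ if $i<\ell$, and from $t^{-1}U_{\rho_\ell}=V_{\gamma_\ell+1}$ if $i=\ell$. Hence $Z^{(i)}=\PP(E_i)$ for the bundle $E_i=t^{-1}U_{\rho_i}/U_{i+1}$, and $\xi_i=c_1(\mathcal O(1))$.

For $m\ll0$, the map $t$ is an isomorphism from $t^{-1}U_{\rho_i}/V_{m+n}$ to $U_{\rho_i}/V_m$, and $V_{m+n}/V_m$ is trivial of rank $n$. So $t^{-1}U_{\rho_i}/U_{\rho_i}$ has rank $n$ and total Chern class $1$. Its quotient by $U_{i+1}/U_{\rho_i}$ is $E_i$, and therefore
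\[
\rank E_i=n-(\rho_i-i-1)=\gamma_i+1,
\qquad
c(E_i)^{-1}=c(U_{i+1}/U_{\rho_i})=\prod_{i<j<\rho_i,\ j\le\ell}(1-\xi_j).
\]
This proves the first assertion. By (A) and the projection formula, push-forward along $Z^{(i)}\to Z^{(i+1)}$ acts on polynomials in $\xi_i,\dots,\xi_\ell$ by the rule
\[
f\longmapsto[y_i^{\gamma_i}]\ f\prod_{i<j<\rho_i,\ j\le\ell}(1-y_j/y_i).
\]
The rule remains valid when $Z^{(i)}$ is empty: either $E_i$ has rank zero, which (A) allows, or $Z^{(i+1)}$ is empty too and there is nothing to check.

For $\varphi\in\Lambda$ we have $\pi^*\varphi_X=\varphi(\xi_1,\dots,\xi_\ell)$. Applying the rule for $i=1,\dots,\ell$ in turn gives
\[
\int_{Z_\gamma}f(\xi)\,\pi^*\varphi_X
=[y^\gamma]\ f(y)\,\varphi(y)\prod_{(i,j)\in\Delta^+\setminus\Delta^k(\gamma)}(1-y_j/y_i).
\]
Under \eqref{eq:hall}, the operator $L_j$ corresponds to multiplication by $y_j$, and $R_{ij}$ to multiplication by $y_j/y_i$. So the right side is $\langle H_\gamma(f),\varphi\rangle$, as required.
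\end{proof}

The next lemma is essentially Lam's identification \cite{Lam} of Schubert classes with $k$-Schur functions, combined with (C). A counting argument derives it from \eqref{eq:BMPS}, which spares us a comparison of conventions.

\begin{lemma}\label{lem:eff}
If $\alpha$ is the class of an effective cycle on $X$, then $S(\alpha)\in\mathcal P$.
\end{lemma}

\begin{proof}
Let $I$ be the Iwahori group of $\C(\!(t)\!)$-linear automorphisms of $V$ that preserve every $V_m$. It acts on $X$ through its image $B$ in $\mathrm{GL}(V_{n\ell}/V_0)$. This image is the preimage of a Borel subgroup under $\mathrm{GL}_n(\C[t]/t^\ell)\to\mathrm{GL}_n(\C)$, so it is connected and solvable.

By the Bruhat decomposition, every orbit contains a coordinate lattice. Explicitly, given $U\in X$ and $1\le i\le n$, choose $w_i\in U$ whose top index $m_i$ is as large as possible subject to $m_i\equiv i \pmod n$. Then the $\C(\!(t)\!)$-linear map $e_{m_i}\mapsto w_i$ lies in $I$ and carries $\bigoplus_i\C[\![t]\!]\,e_{m_i}$ onto $U$. Here $m_i=i+(b_i-1)n$ with $b_i\ge0$ and $b_1+\dots+b_n=\ell$. Hence $X$ has at most $\binom{\ell+k}{k}$ orbits.

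For $\nu\in\Par^k_\ell$, the variety $Z_\nu$ is irreducible and $I$ preserves the conditions \eqref{eq:Z}. Thus $X_\nu=\pi(Z_\nu)$ is closed, irreducible and $B$-stable, so it is an orbit closure. Write $\pi_*[Z_\nu]=d_\nu[X_\nu]$ with $d_\nu\in\Z_{\ge0}$. Lemma \ref{lem:push} with $f=1$ and \eqref{eq:BMPS} give
\[
s^{(k)}_\nu=d_\nu\,S([X_\nu]).
\]
The coefficient of $h_\nu$ on the left is $1$, so $d_\nu=1$. The $\binom{\ell+k}{k}$ functions $s^{(k)}_\nu$ are distinct, so the $X_\nu$ are distinct and exhaust the orbit closures. By (C), $\alpha$ is a nonnegative integer combination of the classes $[X_\nu]$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
If $\gamma_\ell<0$, then $F_{\gamma,a}=0$, because none of the operators increases the last subscript. So assume $\gamma_\ell\ge0$. Put $a_0=0$, and consider on $Z_\gamma$ the vector bundle
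\[
Q=\bigoplus_{j=1}^\ell\,(V_{n\ell}/U_j)^{\oplus(a_j-a_{j-1})}.
\]
It is a quotient of a trivial bundle, hence globally generated. Since
\[
c(V_{n\ell}/U_j)=c(U_j/V_0)^{-1}=\prod_{i=j}^\ell(1-\xi_i)^{-1},
\]
we have $c(Q)=\prod_i(1-\xi_i)^{-a_i}$, that is, $c_r(Q)=q_r(\xi)$. By Lemma \ref{lem:push},
\[
[u^r]F_{\gamma,a}(u)=H_\gamma(q_r)=S\bigl(\pi_*(c_r(Q)\cap[Z_\gamma])\bigr).
\]
The class $c_r(Q)\cap[Z_\gamma]$ is effective by (B), and so is its push-forward. Lemma \ref{lem:eff} completes the proof.
\end{proof}

\begin{example}
Let $k=1$ and $\lambda=(1,1)$, so that $a=(0,1)$. Then $X$ is a quadric cone, and its resolution $Z_\lambda$ is a $\PP^1$-bundle over $\PP^1$. Here $c(Q)=1+\xi_2$, and $\xi_2$ is the class of a fiber, which $\pi$ maps onto a line of the cone. The cone and the line give the two terms of $g^{(1)}_{11}=s^{(1)}_{11}+s^{(1)}_{1}=h_1^2+h_1$.
\end{example}

\section{Concluding remarks}\label{sec:end}

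The inequalities $a_1\le\dots\le a_\ell$ enter only in the definition of $Q$, and they cannot be dropped. For $k=2$, $\gamma=(1,1)$ and $a=(1,0)$, one finds $F_{\gamma,a}(u)=s^{(2)}_{11}-u^2$.

On the other hand, the argument applies to any polynomial $f$ for which $f(\xi)\cap[Z_\gamma]$ is effective. This gives the following extension.

\begin{proposition}
Let $\gamma\in\tPar{}^k_\ell$, and let $\mathfrak S_w$ be the Schubert polynomial of a permutation $w$ with no descent after position $\ell$. Then $H_\gamma(\mathfrak S_w(y_\ell,\dots,y_1))\in\mathcal P$.
\end{proposition}

\begin{proof}
As before we may assume $\gamma_\ell\ge0$. Choose $N\ge n\ell$ with $w\in S_N$. The flag $U_\ell/V_0\subset\dots\subset U_1/V_0$ defines a morphism from $Z_\gamma$ to a partial flag variety of $V_N/V_0$, and $\mathfrak S_w(\xi_\ell,\dots,\xi_1)$ is the pull-back of a Schubert class. By Kleiman's transversality theorem \cite{Kleiman}, it is represented by the preimage of a general translate of the Schubert variety, which is an effective cycle. Now apply Lemmas \ref{lem:push} and \ref{lem:eff}.
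\end{proof}

\begin{thebibliography}{99}

\bibitem{AF}
D.~Anderson and W.~Fulton,
Chern class formulas for classical-type degeneracy loci,
Compos. Math. \textbf{154} (2018), 1746--1774.

\bibitem{BG}
H.~Bai and P.~L. Guo,
$K$-$k$-Schur functions are $k$-Schur positive,
arXiv:2610.01708, 2026.

\bibitem{BMPS}
J.~Blasiak, J.~Morse, A.~Pun, and D.~Summers,
Catalan functions and $k$-Schur positivity,
J. Amer. Math. Soc. \textbf{32} (2019), 921--963.

\bibitem{BMS}
J.~Blasiak, J.~Morse, and G.~H. Seelinger,
$K$-theoretic Catalan functions,
Adv. Math. \textbf{404} (2022), Paper No.~108421.

\bibitem{EH}
D.~Eisenbud and J.~Harris,
3264 and all that: a second course in algebraic geometry,
Cambridge University Press, Cambridge, 2016.

\bibitem{Fulton}
W.~Fulton,
Intersection theory, second edition,
Springer, Berlin, 1998.

\bibitem{Hir}
A.~Hirschowitz,
Le groupe de Chow \'equivariant,
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{298} (1984), 87--89.

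\bibitem{Kato1}
S.~Kato,
A geometric realization of Catalan functions,
arXiv:2301.00862, 2023.

\bibitem{Kato2}
S.~Kato,
A geometric realization of the chromatic symmetric function of a unit interval graph,
arXiv:2410.12231, 2024.

\bibitem{KL}
G.~Kempf and D.~Laksov,
The determinantal formula of Schubert calculus,
Acta Math. \textbf{132} (1974), 153--162.

\bibitem{Kleiman}
S.~L. Kleiman,
The transversality of a general translate,
Compos. Math. \textbf{28} (1974), 287--297.

\bibitem{Kodama}
T.~Kodama,
Demazure--Lusztig type operators and correspondences on Kato Catalan varieties,
arXiv:2611.27081, 2026.

\bibitem{Lam}
T.~Lam,
Schubert polynomials for the affine Grassmannian,
J. Amer. Math. Soc. \textbf{21} (2008), 259--281.

\bibitem{Lam2}
T.~Lam,
Affine Schubert classes, Schur positivity, and combinatorial Hopf algebras,
Bull. Lond. Math. Soc. \textbf{43} (2011), 328--334.

\bibitem{LSS}
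T.~Lam, A.~Schilling, and M.~Shimozono,
$K$-theory Schubert calculus of the affine Grassmannian,
Compos. Math. \textbf{146} (2010), 811--852.

\bibitem{LLM}
L.~Lapointe, A.~Lascoux, and J.~Morse,
Tableau atoms and a new Macdonald positivity conjecture,
Duke Math. J. \textbf{116} (2003), 103--146.

\bibitem{LM}
L.~Lapointe and J.~Morse,
A $k$-tableau characterization of $k$-Schur functions,
Adv. Math. \textbf{213} (2007), 183--204.

\end{thebibliography}

\end{document}
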